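\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BScap}{\operatorname{BScap}}

\begin{document}

\title{Hitting Probabilities of Super-Brownian Motion\\ and the Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Brunn--Minkowski inequality for the Brownian snake capacity of arbitrary compact sets, and we identify the convex sets for which it is an equality. We also solve the associated Minkowski problem. These results are special cases of theorems about the equation $\Delta u=u^q$ that hold for every exponent $q>1$ and every dimension $d\ge 2$.
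\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Super-Brownian motion} is the measure-valued process that describes a large cloud of small particles, each of which diffuses in $\R^d$ and, at a high rate, either dies or splits in two with equal probabilities. Because the branching is critical, a cloud started from a point mass eventually dies out. The closure $\mathcal R$ of the region it has visited, called its \emph{range}, is a random compact set. See \cite{L99} for the construction of the process and of its excursion measures $\mathbb N_x$, which describe the progeny of a single particle at $x$.

The work of Iscoe \cite{I88} and Dynkin \cite{D91} ties the range to a semilinear elliptic equation. For a compact set $K$, the function $x\mapsto\mathbb N_x(\mathcal R\cap K\neq\emptyset)$ is the largest nonnegative solution of $\Delta u=4u^2$ in the complement of $K$. In dimensions $d\ge5$ it decays like the Green function, and the limit
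\begin{equation}\label{eq:bscap}
\BScap(K)=\lim_{|x|\to\infty}|x|^{d-2}\,\mathbb N_x(\mathcal R\cap K\neq\emptyset)
\end{equation}
is called the \emph{Brownian snake capacity} of $K$. It is finite, positive for balls, and homogeneous of degree $d-4$. Bai, Delmas and Hu \cite{BDH24} showed that it is a strongly subadditive Choquet capacity, and that it is the scaling limit of the branching capacity introduced by Zhu \cite{Z16} for critical branching random walk (see also \cite{ASS26}). In dimensions $d\le4$ the leading term of the hitting probability of a ball does not even depend on its radius (see \cite{DIP89}).

For a single Brownian particle the role of \eqref{eq:bscap} is played by Newtonian capacity, whose dependence on the shape of $K$ is the subject of a well-developed theory. Borell \cite{B83} proved that it satisfies a \emph{Brunn--Minkowski inequality} on convex bodies, and Caffarelli, Jerison and Lieb \cite{CJL96} settled the case of equality. Jerison \cite{J96} solved the corresponding \emph{Minkowski problem}, which asks what measures on the unit sphere occur as the first variation of capacity at a convex body. There are parallel results for logarithmic capacity \cite{B84} and for $p$-capacity and its generalizations \cite{CS03}, \cite{CNSXYZ15}, \cite{AGHLV22}. Very recently Akman \cite{A26} extended the inequality for $p$-capacity to arbitrary compact sets, and Hessian capacities were treated in \cite{Hes26}. In each of these cases the differential equation is homogeneous in the unknown function and the boundary values are finite.

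The question addressed here is whether such a theory exists for branching particles. To our knowledge it has not been answered, and there are two evident obstacles. First, the hitting function is infinite on the boundary of a convex body and has infinite energy, so the classical formula for the first variation, a boundary integral of $|\nabla u|^2$, has no meaning. Second, convex sets of codimension $1$, $2$ and $3$ can have positive capacity, so a variational construction of a body might produce a flat set instead.

We will show that the answer is nevertheless affirmative. In Corollary~\ref{cor:bscap} we will prove that for $d\ge5$ and all nonempty compact sets $K,L$, convex or not,
\[
\BScap(K+L)^{1/(d-4)}\ \ge\ \BScap(K)^{1/(d-4)}+\BScap(L)^{1/(d-4)},
\]
where $K+L=\{x+y:x\in K,\ y\in L\}$. Neither the restriction on the dimension nor the quadratic nonlinearity is essential. For every $d\ge2$ and $q>1$, we will show in Theorem~\ref{thm:radius} that there is a unique number $\rho(K)$, the \emph{hitting radius}, with the following property: near infinity, the largest solution of $\Delta u=u^q$ outside $K$ lies above that of every ball of radius less than $\rho(K)$, and below that of every larger ball. When $q=2$ and $d\ge5$ the capacity is a constant multiple of $\rho^{d-4}$. The general inequality (Theorem~\ref{thm:bm}) is
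\[
\rho(K+L)\ \ge\ \rho(K)+\rho(L),
\]
and for convex sets of positive hitting radius it is strict unless they are homothetic (Theorem~\ref{thm:equality}). The exponents $1<q<2$ correspond to superprocesses with stable branching, and $q=(d+2)/(d-2)$ to the conformal metrics of Loewner and Nirenberg \cite{LN74}.

Section~\ref{sec:minkowski} is devoted to the Minkowski problem. We will prove that for every convex body $K$, with no assumption of smoothness, there is a measure $\mu_K$ on the unit sphere such that
\[
\rho(K+\eps L)=\rho(K)+\eps\int h_L\,d\mu_K+o(\eps)\qquad\text{as }\eps\downarrow0
\]
for every compact convex $L$, where $h_L$ is the support function of $L$. In probabilistic terms, $\mu_K$ governs near misses, in which the range avoids $K$ but hits a slight enlargement of it. We will then prove that a finite measure is a positive multiple of some $\mu_K$ if and only if it has mean zero and is not carried by a great subsphere, and that it determines $K$ up to translation and dilation. Both of the obstacles mentioned above will be overcome by a single lemma about the linearized equation, whose proof needs only the maximum principle and the \emph{interior} Harnack inequality.

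\section{Maximal Solutions and Monotonicity Properties}\label{sec:maximal}

Throughout, $d\ge2$ and $q>1$ are fixed, $m=2/(q-1)$, $B$ is the closed unit ball, $S$ is the unit sphere, and compact sets are nonempty. After multiplying the unknown by a constant we may write the equation as
\begin{equation}\label{eq:u}
\Delta u=m(m+1)\,u^q .
\end{equation}
A \emph{solution} will mean a nonnegative $C^2$ solution. We shall use the following classical facts (see \cite{K57}, \cite{O57}, \cite{MV14}, and \cite{GT01} for the linear theory).

\begin{itemize}
\item[(a)] (Keller--Osserman bound.) There is a constant $c_0>0$ such that every solution in an open ball with center $x$ and radius $r$ satisfies $u(x)\le(c_0r)^{-m}$. A monotone sequence of solutions converges locally uniformly to a solution.
\item[(b)] (Comparison principle.) If $u_1,u_2$ are solutions in an open set, and $\limsup(u_1-u_2)\le0$ at every boundary point and at infinity, then $u_1\le u_2$.
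\item[(c)] (Strong maximum principle.) If $u_1\le u_2$ are solutions in a connected open set, then either $u_1\equiv u_2$ or $u_1<u_2$ everywhere. Positive solutions are real analytic.
\item[(d)] Every open set has a largest solution. For the exterior of a ball, this solution tends to $\infty$ at the boundary.
\end{itemize}

For $K$ compact, let $u_K$ be the largest solution in $\R^d\setminus K$, and set $u_K=\infty$ on $K$. Thus, for $q=2$ and $x\notin K$, we have $\mathbb N_x(\mathcal R\cap K\ne\emptyset)=\frac32u_K(x)$. It will often be better to work with
\[
v_K=u_K^{-1/m}:\R^d\to[0,\infty],
\]
which vanishes exactly on $K$. A direct computation shows that a positive $C^2$ function $u=v^{-m}$ satisfies \eqref{eq:u} at a point if and only if, at that point,
\begin{equation}\label{eq:v}
v\,\Delta v=(m+1)\bigl(|\nabla v|^2-1\bigr).
\end{equation}

The function $v_K$ behaves in many ways like the distance to $K$. By (a), by maximality, and by the invariance of \eqref{eq:v} under similarities,
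\begin{equation}\label{eq:basic}
v_K\ge c_0\dist(\cdot,K),\qquad v_L\le v_K\ \text{ if }K\subset L,\qquad v_{aK+b}(ax+b)=a\,v_K(x)
\end{equation}
for all $a>0$ and $b\in\R^d$. In particular $u_K$ tends to $0$ at infinity. Moreover,
\begin{equation}\label{eq:approx}
v_{K+\eps B}\uparrow v_K\qquad\text{as }\eps\downarrow0,
\end{equation}
because the decreasing limit of $u_{K+\eps B}$ is a solution outside $K$ that is at least $u_K$.

Call a compact set \emph{thick} if it has the form $K+\eps B$ with $K$ compact and $\eps>0$. Comparison with the balls of radius $\eps$ centered at points of $K$ shows, by (d), that $v_{K+\eps B}$ is finite and continuous on $\R^d$.

The next lemma, an instance of Aleksandrov's reflection method, says that distant level sets of $u_K$ stay within a bounded distance of spheres.

\begin{lemma}\label{lem:reflect}
If $K\subset\ell B$ and $|y|>|x|+2\ell$, then $u_K(y)\le u_K(x)$.
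\end{lemma}

\begin{proof}
By \eqref{eq:approx} we may suppose that $K$ is thick. Let $H$ be the open half-space of points closer to $x$ than to $y$, and let $\sigma$ be the reflection in $\partial H$. The origin lies in $H$, at distance
\[
\frac{|y|^2-|x|^2}{2|y-x|}\ge\frac{|y|-|x|}{2}>\ell
\]
from $\partial H$, so $K\subset H$. The function $u_K\circ\sigma$ is therefore a solution in a neighborhood of $\overline H$. It equals $u_K$ on $\partial H$ and vanishes at infinity, while $u_K$ tends to $\infty$ at $\partial K$. By (b), $u_K\circ\sigma\le u_K$ in $H$. Evaluate at $x$.
\end{proof}

\section{Minkowski Sums and a Two-Point Maximum Principle}\label{sec:sums}

Distance functions satisfy $\dist(x+y,K+L)\le\dist(x,K)+\dist(y,L)$. All of our results rest on the fact that the functions $v_K$ do the same.

\begin{proposition}\label{prop:subadd}
For all compact sets $K,L$ and all $x,y\in\R^d$,
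\begin{equation}\label{eq:subadd}
v_{K+L}(x+y)\le v_K(x)+v_L(y).
\end{equation}
\end{proposition}

The proof is a variant of the concavity maximum principle of Korevaar \cite{K83} and Kennington \cite{K85}. The idea that a Minkowski combination of solutions is a subsolution goes back to Borell \cite{B83}; see \cite{ALL97} and \cite{S15} for general forms of it. We isolate the local step, as it will be needed again in section~\ref{sec:equality}.

\begin{lemma}\label{lem:twopoint}
Suppose that $v_K$ and $v_L$ are finite and continuous, and let $u$ be a solution in an open set $D$ disjoint from $K+L$. Then the function
\[
\Psi(x,y)=\bigl(v_K(x)+v_L(y)\bigr)^{-m}-u(x+y)
\]
has no positive local maximum in $\{(x,y):x+y\in D\}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:subadd}]
Suppose first that $K$ and $L$ are thick. Put $M=K+L+\eps B$, and take $D=\R^d\setminus M$ and $u=u_M$ in the lemma. When $x+y\in D$, \eqref{eq:basic} gives
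\[
v_K(x)+v_L(y)\ge c_0\bigl(\dist(x,K)+\dist(y,L)\bigr)\ge c_0\eps .
\]
Hence the first term of $\Psi$ is bounded, and it tends to $0$ as $|x|+|y|\to\infty$. Since $u_M$ tends to $\infty$ at $\partial M$, a positive supremum of $\Psi$ would be attained. Thus $\Psi\le0$, and so $v_M(x+y)\le v_K(x)+v_L(y)$ for all $x,y$.

For general $K$ and $L$, apply this to $K+\eps B$ and $L+\eps B$ to get $v_{K+L+3\eps B}(x+y)\le v_K(x)+v_L(y)$. Now use \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twopoint}]
Suppose that $(x_0,y_0)$ is a positive local maximum. The number $s=v_K(x_0)+v_L(y_0)$ is positive, since $x_0+y_0\notin K+L$. Put $t=v_K(x_0)/s$ and
\[
\psi(h)=v_K(x_0+th)+v_L\bigl(y_0+(1-t)h\bigr).
\]
We claim that $\psi$ satisfies \eqref{eq:v} at $h=0$. If $t=0$ or $t=1$ this is clear, for then $\psi$ is a translate of $v_L$ or $v_K$. Otherwise $v_K$ and $v_L$ are smooth near $x_0$ and $y_0$. Varying $x$ with $x+y$ fixed shows that their gradients at these points have a common value $p$. Then $\nabla\psi(0)=p$, and by \eqref{eq:v},
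\[
\Delta\psi(0)=(m+1)(|p|^2-1)\left(\frac{t^2}{ts}+\frac{(1-t)^2}{(1-t)s}\right)=\frac{(m+1)(|p|^2-1)}{s}.
\]
This proves the claim. Consequently the Laplacian of $h\mapsto\psi(h)^{-m}-u(x_0+y_0+h)$ at $h=0$ equals
\[
m(m+1)\bigl((s^{-m})^q-u(x_0+y_0)^q\bigr)>0,
\]
which is impossible at a local maximum.
\end{proof}

\begin{corollary}\label{cor:convex}
If $K$ is compact and convex and $u_K$ is positive somewhere outside $K$, then $v_K$ is a finite convex function on $\R^d$. In particular, it is continuous.
\end{corollary}

\begin{proof}
The complement of $K$ is connected, so $v_K$ is finite by (c). For convexity, apply \eqref{eq:subadd} and \eqref{eq:basic} to $K=tK+(1-t)K$.
\end{proof}

\section{Radial Solutions}\label{sec:radial}

By maximality, $u_B$ is invariant under rotations. Write $u_B(x)=U(|x|)$, so that
\begin{equation}\label{eq:ode}
(r^{d-1}U')'=m(m+1)\,r^{d-1}U^q\quad\text{for }r>1,\qquad U(1+)=\infty,\quad U(\infty)=0 .
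\end{equation}
The maximal solution for the ball $aB$ is $U_a(|x|)$, where $U_a(r)=a^{-m}U(r/a)$. By \eqref{eq:basic}, $U_a(r)$ is nondecreasing in $a$.

The behavior of $U$ at infinity takes three different forms, according to the sign of $d-2-m$. We will need only one property, which is common to all three: seen from far away, any increase in the radius of a ball outweighs any displacement of its center.

\begin{proposition}\label{prop:separate}
The function $U$ is decreasing. If $0<a<b$ and $\ell\ge0$, then
\begin{equation}\label{eq:separate}
U_a(r)<U_b(r+\ell)\qquad\text{for all sufficiently large }r .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:ode}, $r^{d-1}U'$ is strictly increasing. Since $U$ is positive and tends to $0$, it follows that $U'<0$. Define
\[
\alpha=-U'>0,\qquad \beta=\partial_aU_a\big|_{a=1}=-mU-rU'\ge0,\qquad \gamma=\beta/\alpha .
\]
The function $r^{d-1}\alpha$ is decreasing, and hence so are $\alpha$ and $r^{d-1}\alpha^2$.

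For $a\le s\le b$ let $r_s=r+\ell(s-a)/(b-a)$. Then
\[
\frac{d}{ds}U_s(r_s)=s^{-m-1}\alpha(r_s/s)\left(\gamma(r_s/s)-\frac{\ell}{b-a}\right),
\]
and $r_s/s\ge r/b$. So it suffices to prove that $\gamma(r)\to\infty$ as $r\to\infty$.

Let $V=(m+1)(m+2)U^{q-1}$. Differentiating the radial equation with respect to $a$ and with respect to $r$ gives
\[
(r^{d-1}\beta')'=r^{d-1}V\beta,\qquad (r^{d-1}\alpha')'=r^{d-1}\left(V+\frac{d-1}{r^2}\right)\alpha .
\]
Therefore the Wronskian $\omega=r^{d-1}\alpha^2\gamma'$ satisfies
\begin{equation}\label{eq:wronskian}
\omega'=-(d-1)\,r^{d-3}\alpha^2\gamma\le0 .
\end{equation}
If $\omega(r_0)<0$ for some $r_0$, then $\gamma'(r)\le\gamma'(r_0)<0$ for all $r\ge r_0$, which contradicts $\gamma\ge0$. Thus $\omega\ge0$, and $\gamma$ is nondecreasing. It is not identically zero, since $U$ is not a multiple of $r^{-m}$. Hence $\gamma(r)>0$ for large $r$.

For $r\ge2$ we have $U^{q-1}\le C/r^2$ by (a), and $mU\le r\alpha$ because $\beta\ge0$. Consequently
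\[
-\alpha'=m(m+1)U^q+\frac{d-1}{r}\,\alpha\le\frac{C'}{r}\,\alpha,
\]
and so $\alpha(2r)\ge2^{-C'}\alpha(r)$. Integrating \eqref{eq:wronskian} over $[r,2r]$, we obtain
\[
r^{d-1}\alpha(r)^2\gamma'(r)\ \ge\ \omega(r)-\omega(2r)\ \ge\ c\,r^{d-2}\alpha(r)^2\gamma(r),
\]
where $c>0$ because $d\ge2$. Thus $\gamma'\ge c\gamma/r$ for $r\ge2$, and $\gamma\to\infty$.
\end{proof}

\section{The Hitting Radius: General Compact Sets}\label{sec:radius}

In this section we trap $u_K$ between two rescaled copies of $U$. Pinching of this kind is a familiar device for critical branching processes in one dimension; see \cite{L90}, \cite{LZ15}. Here Lemma~\ref{lem:reflect} will make up for the lack of radial symmetry. Define the \emph{hitting radius} of a compact set $K$ by
\begin{equation}\label{eq:rho}
\rho(K)=\inf\{b>0:\ u_K(x)\le U_b(|x|)\ \text{for all sufficiently large }|x|\}.
\end{equation}
Clearly $\rho$ is finite, monotone under inclusion, invariant under rotations, and homogeneous of degree one. By Proposition~\ref{prop:separate}, $\rho(aB)=a$.

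\begin{theorem}\label{thm:radius}
If $0<a<\rho(K)<b$, then for all sufficiently large $|x|$,
\begin{equation}\label{eq:pinch}
U_a(|x|)\le u_K(x)\le U_b(|x|).
\end{equation}
Furthermore, $\rho$ is invariant under translations and upper semicontinuous in the Hausdorff metric.
\end{theorem}

\begin{proof}
The upper bound in \eqref{eq:pinch} follows from the definition. For the lower bound, let $K\subset\ell B$ and choose $a'\in(a,\rho(K))$. There are points $y$ of arbitrarily large norm with $u_K(y)>U_{a'}(|y|)$. Take one for which $r=|y|-3\ell$ is large. By Lemma~\ref{lem:reflect} and \eqref{eq:separate},
\[
u_K(x)\ge u_K(y)>U_{a'}(r+3\ell)>U_a(r)\qquad\text{whenever }|x|=r .
\]
The comparison principle now gives $u_K(x)\ge U_a(|x|)$ for all $|x|\ge r$.

Next let $K$ be any compact set, and let $\rho(K)<b<b'$. For $\xi\in\R^d$ and large $|x|$, \eqref{eq:separate} gives
\[
u_{K+\xi}(x)\le U_b(|x|-|\xi|)<U_{b'}(|x|).
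\]
Hence $\rho(K+\xi)\le\rho(K)$, and equality holds by symmetry. Taking $\xi=0$, we see also that $u_K<U_{b'}$ on some large sphere. By \eqref{eq:approx} and (a), the same is true of $u_{K+\eps B}$ for small $\eps$. Comparison outside the sphere gives $\rho(K+\eps B)\le b'$, which proves upper semicontinuity.
\end{proof}

\begin{theorem}\label{thm:bm}
For all compact sets $K,L\subset\R^d$,
\begin{equation}\label{eq:bm}
\rho(K+L)\ge\rho(K)+\rho(L).
\end{equation}
\end{theorem}

\begin{proof}
The sum contains translates of both $K$ and $L$, so we may assume that both radii are positive. Let $0<a<\rho(K)$ and $0<b<\rho(L)$. By \eqref{eq:subadd}, \eqref{eq:pinch} and \eqref{eq:basic}, for large $|x|$,
\[
v_{K+L}\bigl((a+b)x\bigr)\le v_K(ax)+v_L(bx)\le(a+b)\,v_B(x)=v_{(a+b)B}\bigl((a+b)x\bigr).
\]
Thus $u_{K+L}\ge u_{(a+b)B}$ near infinity, and so $\rho(K+L)\ge a+b$.
\end{proof}

\begin{corollary}\label{cor:bscap}
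If $q=2$ and $d\ge5$, then $\BScap(K)=\BScap(B)\,\rho(K)^{d-4}$ for every compact $K$. Consequently, for all compact $K$ and $L$,
\[
\BScap(K+L)^{1/(d-4)}\ge\BScap(K)^{1/(d-4)}+\BScap(L)^{1/(d-4)} .
\]
\end{corollary}

\begin{proof}
By scaling, $\BScap(aB)=a^{d-4}\BScap(B)$. Now combine \eqref{eq:bscap} with \eqref{eq:rho}, \eqref{eq:pinch} and \eqref{eq:bm}.
\end{proof}

We record for later use that the hitting radius can be tested on a single sphere.

\begin{lemma}\label{lem:sphere}
Let $K$ and $L$ be compact subsets of $\{|x|<R\}$ with $\rho(K)=\rho(L)>0$. Then $u_K(x)=u_L(x)$ for some $x$ with $|x|=R$. If in addition $K$ and $L$ are convex and $K\subset L$, then $K=L$.
\end{lemma}

\begin{proof}
If the first assertion fails, then since the sphere is connected we may assume that $u_K<u_L$ everywhere on it. By continuity, $u_{aK}<u_L$ on the sphere for some $a>1$. Comparison outside the sphere gives $a\rho(K)\le\rho(L)$, a contradiction.

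Under the additional hypotheses, (c) implies that $v_K=v_L$ outside $L$. Both functions are continuous by Corollary~\ref{cor:convex}, so $v_K=0$ on $\partial L$. Thus $\partial L\subset K$, and hence $L\subset K$.
\end{proof}

\section{The Case of Equality}\label{sec:equality}

Two sets $K$ and $L$ are \emph{homothetic} if $L=aK+b$ for some $a>0$ and $b\in\R^d$. For homothetic convex sets, \eqref{eq:bm} is an equality. The converse is as follows.

\begin{theorem}\label{thm:equality}
Let $K$ and $L$ be compact convex sets of positive hitting radius. If $\rho(K+L)=\rho(K)+\rho(L)$, then $K$ and $L$ are homothetic.
\end{theorem}

Put $M=K+L$, and consider the continuous, nonnegative function
\[
F(x,y)=v_K(x)+v_L(y)-v_M(x+y).
\]
The proof has two steps. First we show that $F$ has a zero in the open set
\[
O=\{(x,y):x\notin K,\ y\notin L,\ x+y\notin M\},
\]
where it is smooth. Then we spread this zero along the paths of a degenerate diffusion, in the spirit of Bony's maximum principle \cite{Bo69}.

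\begin{lemma}\label{lem:zero}
Under the hypotheses of Theorem~\ref{thm:equality}, $F$ vanishes at some point of $O$.
\end{lemma}

\begin{proof}
Choose $R$ so that $M\subset\{|z|<R\}$, and suppose that $F>0$ on the set $\{|x+y|=R\}$. On this set $F$ tends to $\infty$ at infinity, so its infimum there is positive. Hence, for some $a<1$,
\begin{equation}\label{eq:gain}
v_{aM}(x+y)\le v_K(x)+v_L(y)
\end{equation}
whenever $|x+y|=R$. Apply Lemma~\ref{lem:twopoint} with $D=\{|z|>R\}$ and $u=u_{aM}$. The function $\Psi$ is nonpositive on the boundary of its domain and has nonpositive upper limit at infinity, so \eqref{eq:gain} holds whenever $|x+y|\ge R$. The proof of Theorem~\ref{thm:bm} then gives $a\rho(M)\ge\rho(K)+\rho(L)$, a contradiction.

Therefore $F(x_0,y_0)=0$ at some point with $|x_0+y_0|=R$. If $x_0\in K$, then $x_0+L\subset M$, and $u_{x_0+L}=u_M$ at $x_0+y_0$. By (c), these functions agree everywhere outside $M$, so that $\rho(M)=\rho(L)$. This is impossible, as $\rho(K)>0$. Thus $x_0\notin K$, and likewise $y_0\notin L$.
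\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Write $v_1,v_2,v$ for $v_K(x),v_L(y),v_M(x+y)$, and write $p_1,p_2,p$ for the gradients of $v_K,v_L,v_M$ at the same points. Then $\nabla_xF=p_1-p$ and $\nabla_yF=p_2-p$. Let $W$ be a Brownian motion in $\R^d$, and let $(X,Y)$ solve
\[
dX=v_1\Bigl(dW-\tfrac{m+1}{2}(p_1+p)\,dt\Bigr),\qquad
dY=v_2\Bigl(dW-\tfrac{m+1}{2}(p_2+p)\,dt\Bigr).
\]
Start the process at a zero $(x_0,y_0)\in O$ of $F$, and stop it at the boundary of a closed ball centered there and contained in $O$. By \eqref{eq:v}, its generator $\mathcal G$ satisfies
\begin{align*}
\frac{2}{m+1}\,\mathcal GF
&=v_1(|p_1|^2-1)+v_2(|p_2|^2-1)-\frac{(v_1+v_2)^2}{v}(|p|^2-1)\\
&\qquad-v_1(|p_1|^2-|p|^2)-v_2(|p_2|^2-|p|^2)\\
&=-(|p|^2-1)\,\frac{v_1+v_2}{v}\,F .
\end{align*}
Thus $\mathcal GF\le CF$ on the ball, and the stopped process $e^{-Ct}F(X_t,Y_t)$ is a nonnegative supermartingale started at $0$. It is therefore identically zero. Every zero of $F$ is a minimum, so $p_1=p_2=p$ along the path.

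By It\^o's formula and \eqref{eq:v}, the processes $\log v_K(X)$ and $\log v_L(Y)$ now have the same differential, namely
\[
p\cdot\bigl(dW-(m+1)p\,dt\bigr)+\tfrac12\bigl((m+1)(|p|^2-1)-|p|^2\bigr)\,dt .
\]
So the ratio $a=v_L(Y)/v_K(X)$ is constant, and $dY=a\,dX$. With $b=y_0-ax_0$, we conclude that $Y=aX+b$ and that $v_L(aX+b)=a\,v_K(X)$. It follows that $X$ is a nondegenerate diffusion with smooth coefficients, stopped on leaving a ball about $x_0$. It enters each nonempty open subset of this ball with positive probability. Hence $v_K=v_{K'}$ near $x_0$, where $K'=(L-b)/a$.

The complement of $K\cup K'$ is connected. Indeed, a point outside both sets is the endpoint of a ray that misses both, because two closed hemispheres of $S$ always intersect. By analyticity and continuity, $v_K=v_{K'}$ on the closure of this complement. At each point of $\partial(K\cup K')$ one of the two functions vanishes, and hence both do. So the convex set $K\cap K'$ contains the boundary of the compact set $K\cup K'$, which forces $K=K'$.
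\end{proof}

\section{The Minkowski Problem}\label{sec:minkowski}

A \emph{convex body} is a compact convex set with nonempty interior. The support function of a compact convex set $K$ is $h_K(\theta)=\max_{x\in K}x\cdot\theta$. For $h\in C(S)$, let
\[
[h]=\{x:\ x\cdot\theta\le h(\theta)\ \text{for all }\theta\in S\}.
\]
Then $[h_K+\eps h_L]=K+\eps L$ for $\eps\ge0$. See \cite{S14} for this and the other elementary facts about convex sets used below.

\begin{theorem}\label{thm:variation}
For every convex body $K$ there is a unique finite Borel measure $\mu_K$ on $S$ such that
\begin{equation}\label{eq:variation}
\frac{d}{d\eps}\Big|_{\eps=0}\rho\bigl([h_K+\eps f]\bigr)=\int_Sf\,d\mu_K\qquad\text{for all }f\in C(S).
\end{equation}
\end{theorem}

Since $\rho$ is translation invariant and homogeneous of degree one, homothetic bodies have the same measure, and
\begin{equation}\label{eq:moments}
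\int_S\theta\,d\mu_K(\theta)=0,\qquad\int_Sh_K\,d\mu_K=\rho(K).
\end{equation}

\begin{theorem}\label{thm:minkowski}
Let $\mu$ be a finite Borel measure on $S$. There exist a convex body $K$ and a constant $\lambda>0$ with $\mu=\lambda\mu_K$ if and only if
\begin{equation}\label{eq:conditions}
\int_S\theta\,d\mu(\theta)=0\qquad\text{and}\qquad\int_S|e\cdot\theta|\,d\mu(\theta)>0\quad\text{for every }e\in S .
\end{equation}
In this case $\lambda$ is unique, and $K$ is unique up to homothety.
\end{theorem}

By Corollary~\ref{cor:bscap}, the first variation of the Brownian snake capacity at a convex body $K$ is the measure $(d-4)\BScap(B)\rho(K)^{d-5}\mu_K$. Unless $d=5$, the constant $\lambda$ can therefore be absorbed by a dilation.

\begin{corollary}
Let $\mu$ satisfy \eqref{eq:conditions}. If $d\ge6$, then $\mu$ is the first variation of $\BScap$ at a convex body, which is unique up to translation. If $d=5$, then exactly one positive multiple of $\mu$ is such a first variation, and the body is unique up to homothety.
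\end{corollary}

As in Minkowski's original problem and in \cite{J96}, \cite{AGHLV22}, the body will be found by minimizing $\int h_K\,d\mu$ under a constraint. The following proposition will prevent the minimizer from being flat.

\begin{proposition}\label{prop:flat}
If $K$ is a compact convex set with empty interior and $\rho(K)>0$, then
\[
\lim_{\eps\downarrow0}\frac{\rho(K+\eps B)-\rho(K)}{\eps}=\infty .
\]
\end{proposition}

Theorem~\ref{thm:variation} will be proved in section~\ref{ssec:variation}, Proposition~\ref{prop:flat} in section~\ref{ssec:flat}, and Theorem~\ref{thm:minkowski} in section~\ref{ssec:minkowski}. Except in section~\ref{ssec:minkowski}, $K$ will be a fixed compact convex set with $\rho=\rho(K)>0$, translated so that the origin lies in its relative interior. We write $u=u_K$, $v=v_K$ and $\Omega=\R^d\setminus K$.

\subsection{The linearized equation}\label{ssec:linear}

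The linearization of \eqref{eq:u} at $u$ is
\begin{equation}\label{eq:linear}
\Delta z=Vz\quad\text{in }\Omega,\qquad\text{where}\quad 0<V=\frac{(m+1)(m+2)}{v^2}\le\frac{C}{\dist(\cdot,K)^2}.
\end{equation}
Nonnegative solutions obey the Harnack inequality (\cite{GT01}, Corollary 8.21). That is, on a compact subset of a connected open set, the maximum is at most a constant times the minimum, with a constant that depends only on the two sets and on a bound for the potential.

One solution of \eqref{eq:linear} comes from dilating $K$:
\[
z_0=\partial_au_{aK}\big|_{a=1}=-mu-x\cdot\nabla u=mv^{-m-1}w_0,\qquad\text{where}\quad w_0=x\cdot\nabla v-v .
\]
It is nonnegative, because $aK$ increases with $a$. It is not identically zero, because $\rho(2K)\neq\rho(K)$. Hence $z_0>0$ and $w_0>0$ throughout $\Omega$. By (a) and interior gradient estimates, $z_0$ tends to $0$ at infinity.

More generally, call a family $(K_\eps)_{0\le\eps\le1}$ of compact convex sets \emph{admissible} if, for some $C$ and all $\eps,\eps',t\in[0,1]$,
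\[
K\subset K_\eps\subset K+C\eps B\qquad\text{and}\qquad tK_\eps+(1-t)K_{\eps'}\subset K_{t\eps+(1-t)\eps'} .
\]
By \eqref{eq:subadd} and \eqref{eq:bm}, $v_{K_\eps}(x)$ is then convex in $\eps$ and $\rho(K_\eps)$ is concave. So the limits
\[
w(x)=\lim_{\eps\downarrow0}\frac{v(x)-v_{K_\eps}(x)}{\eps},\qquad
\dot\rho=\lim_{\eps\downarrow0}\frac{\rho(K_\eps)-\rho}{\eps}
\]
exist in $[0,\infty]$.

\begin{lemma}\label{lem:linearize}
If the family is admissible and $\dot\rho<\infty$, then $z=mv^{-m-1}w$ is a finite solution of \eqref{eq:linear} that tends to $0$ at infinity, and
\begin{equation}\label{eq:atinfinity}
\lim_{|x|\to\infty}\frac{w(x)}{w_0(x)}=\frac{\dot\rho}{\rho}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:approx}, $u_{K_\eps}\to u$ locally uniformly in $\Omega$. The quotients $z_\eps=(u_{K_\eps}-u)/\eps$ are nonnegative and converge pointwise to $z$. Outside $K_\eps$ they satisfy $\Delta z_\eps=V_\eps z_\eps$, where $V_\eps\to V$ locally uniformly.

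Fix $R$ with $K\subset\{|x|<R\}$, and let $a_\eps=\rho(K_\eps)/\rho=1+\eps\dot\rho/\rho+o(\eps)$. The sets $K_\eps$ and $a_\eps K$ have the same hitting radius. By Lemma~\ref{lem:sphere}, for small $\eps$ their maximal solutions agree at a point $x_\eps$ with $|x_\eps|=R$. Hence
\[
z_\eps(x_\eps)=(\dot\rho/\rho)\,z_0(x_\eps)+o(1).
\]
By the Harnack inequality, the functions $z_\eps$ are locally bounded in $\Omega$ as $\eps\downarrow0$. Interior estimates then show that they converge locally uniformly and that $z$ solves \eqref{eq:linear}. Moreover, the ratio $\varphi=z/z_0=w/w_0$ takes the value $\dot\rho/\rho$ somewhere on the sphere $|x|=R$.

If $A>\max_{|x|=R}\varphi$, then for small $\eps$ we have $u_{K_\eps}\le u_{(1+A\eps)K}$ on the sphere, and hence outside it. Therefore $z\le Az_0$ for $|x|\ge R$. This shows that $z$ tends to $0$ at infinity, and that $\max_{|x|=R}\varphi$ decreases to a limit $\varphi^*$ as $R\to\infty$.

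Given $\eta>0$, the function $\varphi^*+\eta-\varphi$ is positive near infinity, and it is at most $\eta$ at some point of every large sphere. It is the ratio of the positive solutions $(\varphi^*+\eta)z_0-z$ and $z_0$. Apply the Harnack inequality to both on the annulus $R/2<|x|<2R$, where $V\le C'/R^2$. We obtain $0<\varphi^*+\eta-\varphi\le C''\eta$ on every large sphere, with $C''$ independent of $R$ and $\eta$. Thus $\varphi\to\varphi^*$ at infinity. Since $\varphi$ takes the value $\dot\rho/\rho$ on every large sphere, \eqref{eq:atinfinity} follows.
\end{proof}

The next lemma replaces the boundary estimates of the classical theory. It says that the infimum of a ratio $z/z_0$ is approached throughout a whole region of some magnified picture of the boundary. We will then be free to evaluate the ratio wherever that picture is simplest. The proof is postponed to section~\ref{ssec:boundary}.

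\begin{lemma}\label{lem:boundary}
Let $z$ be a solution of \eqref{eq:linear}, of arbitrary sign, that tends to $0$ at infinity. Suppose that $\iota=\inf_\Omega z/z_0>-\infty$. Then there exist points $\xi_n\to\xi$ of $\partial K$, positive numbers $\delta_n\to0$, a closed convex set $K_\infty\ne\R^d$, and a connected component $G$ of $\R^d\setminus K_\infty$ such that:
\begin{itemize}
\item[\rm(i)] the sets $K_n=(K-\xi_n)/\delta_n$ converge to $K_\infty$, in the sense that their distance functions converge locally uniformly; and
\item[\rm(ii)] $(z/z_0)(\xi_n+\delta_ny)\to\iota$ for every $y\in G$.
\end{itemize}
\end{lemma}

Observe that, since $K_n$ is convex and contains the origin,
\begin{equation}\label{eq:cone}
s(K-\xi_n)\subset K_n\qquad\text{for }0\le s\le1/\delta_n .
\end{equation}

\subsection{Proof of Theorem \ref{thm:variation}}\label{ssec:variation}

Here $K$ is a body, so $rB\subset K$ for some $r>0$, and $h_K\ge r$. On the open cone of strictly positive functions in $C(S)$ we have $t[h]+(1-t)[h']\subset[th+(1-t)h']$. By \eqref{eq:subadd} and \eqref{eq:bm}, the functionals $h\mapsto-v_{[h]}(x)$ and $h\mapsto\rho([h])$ are therefore concave, and they are clearly nondecreasing. Let $w_f(x)$ and $\dot\rho_f$ be their one-sided derivatives at $h_K$ in the direction $f$. As functions of $f$, these are finite, monotone, positively homogeneous and superadditive. Our task is to show that they are linear.

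If $g(\theta)=ah_K(\theta)+b\cdot\theta$, with $a\in\R$ and $b\in\R^d$, then $[h_K+\eps g]=(1+a\eps)K+\eps b$ for small $|\eps|$. Hence, in $\Omega$,
\begin{equation}\label{eq:explicit}
w_g=aw_0+b\cdot\nabla v,\qquad\dot\rho_g=a\rho .
\end{equation}
Because $w_{-g}=-w_g$, superadditivity gives $w_{f+g}=w_f+w_g$ for every $f$, and similarly $\dot\rho_{f+g}=\dot\rho_f+\dot\rho_g$. Also, $h_K(\theta)\ge b\cdot\theta$ whenever $|b|\le r$, so by monotonicity
\begin{equation}\label{eq:w0}
w_0\ge r\,|\nabla v| .
\end{equation}

Fix $f\in C(S)$, and choose $a$ with $|f|\le ah_K$, so that $|w_f|\le aw_0$. The family $[h_K+\eps(f+ah_K)]$ is admissible. Applying Lemma~\ref{lem:linearize} to it and subtracting $az_0$, we see that $mv^{-m-1}w_f$ solves \eqref{eq:linear} and tends to $0$ at infinity, and that
\begin{equation}\label{eq:limitf}
\dot\rho_f=\rho\lim_{|x|\to\infty}w_f(x)/w_0(x).
\end{equation}

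Let $\varphi=(w_f+w_{-f})/w_0$. This function is bounded, and it is nonpositive by superadditivity. We will show that $\iota=\inf\varphi$ is zero, by applying Lemma~\ref{lem:boundary} to $z=\varphi z_0$.

By \eqref{eq:cone}, $K_\infty$ contains the cone $\bigcup_{s\ge0}s(K-\xi)$, which has $-\xi$ in its interior. Since $K_\infty\neq\R^d$, it follows that $K_\infty$ is the epigraph, in the direction $-\xi$, of a finite convex function on $\xi^\perp$. In particular its complement is connected, and so equals $G$. Convex functions are differentiable almost everywhere, so there is a point $\zeta\in\partial K_\infty$ at which $K_\infty$ has a unique outer unit normal $\nu$. Choose $\zeta_n\in K$ with $(\zeta_n-\xi_n)/\delta_n\to\zeta$, and let
\[
g_n(\theta)=\frac{h_K(\theta)-\zeta_n\cdot\theta}{\delta_n}\ \ge\ 0 .
\]
This is the support function of the set $(K-\zeta_n)/\delta_n$, which converges to $K_\infty-\zeta$.

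Let $f_0(\theta)=f(\nu)\,\nu\cdot\theta$, and fix $\eta>0$. The compact set $T=\{\theta\in S:|f(\theta)-f_0(\theta)|\ge\eta\}$ does not contain $\nu$. So for each $\theta\in T$ there is a point $k\in K_\infty$ with $(k-\zeta)\cdot\theta>0$. By compactness, finitely many such points suffice for all of $T$. Consequently there is a constant $c>0$ such that $g_n\ge c$ on $T$ for all large $n$. Thus, for some $A=A(\eta)$ and all large $n$,
\[
|f-f_0|\le(\eta/r)\,h_K+Ag_n\qquad\text{on }S .
\]
The functions $f_0$, $h_K$ and $g_n$ are all of the form covered by \eqref{eq:explicit}. Using monotonicity once for $f$ and once for $-f$, and adding, we get
\[
w_f+w_{-f}\ge-2(\eta/r)\,w_0-2A\,w_{g_n}.
\]
Furthermore, by \eqref{eq:explicit} and \eqref{eq:w0},
\[
w_{g_n}(y)=\frac{(y-\zeta_n)\cdot\nabla v(y)-v(y)}{\delta_n}\le\frac{|y-\zeta_n|}{r\,\delta_n}\,w_0(y).
\]

Now take $y=y_n=\xi_n+\delta_n(\zeta+s\nu)$, where $s>0$. Then $|y_n-\zeta_n|/\delta_n\to s$. Since $\zeta+s\nu\in G$, Lemma~\ref{lem:boundary} gives
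\[
\iota=\lim_{n\to\infty}\varphi(y_n)\ge-2(\eta+As)/r .
\]
Letting $s\downarrow0$ and then $\eta\downarrow0$, we conclude that $\iota=0$.

Hence $w_{-f}=-w_f$, and so $\dot\rho_{-f}=-\dot\rho_f$ by \eqref{eq:limitf}. The derivative in \eqref{eq:variation} is therefore two-sided. The functional $f\mapsto\dot\rho_f$ is odd, positively homogeneous and superadditive, so it is linear. It is also monotone, and the Riesz representation theorem provides $\mu_K$. \qed

\subsection{Proof of Proposition \ref{prop:flat}}\label{ssec:flat}

The family $K_\eps=K+\eps B$ is admissible. Suppose that $\dot\rho<\infty$. Then Lemma~\ref{lem:linearize} provides a nonnegative solution $z=mv^{-m-1}w$ to which Lemma~\ref{lem:boundary} applies, and $\iota=\inf w/w_0$ is finite. Since $K_\eps\supset K+\eps b$ for every unit vector $b$,
\begin{equation}\label{eq:wlower}
w\ge|\nabla v| .
\end{equation}
We will reach a contradiction by finding points at which $w_0$ is much smaller than $|\nabla v|$.

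Let $E\neq\R^d$ be the linear span of $K$, let $P$ be the orthogonal projection onto $E$, and write $B_E=B\cap E$. Choose $r,\ell>0$ with $rB_E\subset K\subset\ell B$. The limit set $K_\infty$ lies in $E$, so $G$ contains an open half-space $\{y:y\cdot\nu>0\}$, where $\nu$ is a unit vector orthogonal to $E$. Put $\zeta=-2\xi/r$ and $\zeta_n=\xi_n+\delta_n\zeta$. Taking $s=2/r$ in \eqref{eq:cone}, we see that $\zeta+B_E\subset K_n$ for large $n$. In other words,
\[
\zeta_n+\delta_nB_E\subset K .
\]

Fix $t>0$, and let $y_n=\zeta_n+\delta_nt\nu$ and $p_n=\nabla v(y_n)$. Because $v$ is convex and vanishes on $K$, we have $p_n\cdot(k-y_n)\le0$ for all $k\in K$. Maximizing over $k\in\zeta_n+\delta_nB_E$ gives $|Pp_n|\le t|p_n|$. Consequently
\[
0<w_0(y_n)\le y_n\cdot p_n\le|\zeta_n|\,|Pp_n|+\delta_nt\,|p_n|\le(\ell+\delta_n)\,t\,|p_n| .
\]
Since $\zeta+t\nu\in G$, Lemma~\ref{lem:boundary} and \eqref{eq:wlower} imply that $\iota\ge1/(\ell t)$. As $t>0$ is arbitrary, this contradicts the finiteness of $\iota$. \qed

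\subsection{Proof of Theorem \ref{thm:minkowski}}\label{ssec:minkowski}

We begin with the analogue of Minkowski's first inequality.

\begin{proposition}\label{prop:first}
If $K$ is a convex body and $L$ is a compact convex set, then
\[
\int_Sh_L\,d\mu_K\ge\rho(L).
\]
If $\rho(L)>0$, equality holds only when $K$ and $L$ are homothetic.
\end{proposition}

\begin{proof}
The integral is the right derivative at $0$ of the concave function $s\mapsto\rho(K+sL)$. It is therefore at least $\rho(K+L)-\rho(K)$. Now apply Theorems~\ref{thm:bm} and~\ref{thm:equality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minkowski}]
\emph{Necessity.} The measure $\mu_K$ has mean zero by \eqref{eq:moments}. Suppose that $\int|e\cdot\theta|\,d\mu_K=0$, and let $I$ be the segment $[-e,e]$. The concave, nondecreasing function $s\mapsto\rho(K+sI)$ then has derivative $0$ at $s=0$, so $\rho(K+I)=\rho(K)$. Since $K+I$ strictly contains $K$, this contradicts Lemma~\ref{lem:sphere}.

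\emph{Existence.} Assume \eqref{eq:conditions}, and for compact convex $L$ put $J(L)=\int h_L\,d\mu$. The functional $J$ is translation invariant and continuous in the Hausdorff metric. If $L$ contains $0$ and $x$, then
\[
J(L)\ge\int_S(x\cdot\theta)^+\,d\mu=\frac12\int_S|x\cdot\theta|\,d\mu\ge c\,|x|,
\]
where $c>0$ depends only on $\mu$. Thus $J(L)\ge c\operatorname{diam}L$. By the Blaschke selection theorem and the upper semicontinuity of $\rho$, the functional $J$ attains its minimum $\lambda$ over $\{L:\rho(L)\ge1\}$ at some set $K$. A single point has hitting radius $0$, so $\lambda>0$. By homogeneity, $\rho(K)=1$ and
\begin{equation}\label{eq:minimal}
J(L)\ge\lambda\rho(L)\qquad\text{for every compact convex }L .
\end{equation}

In particular, $\rho(K+\eps B)\le1+\eps\mu(S)/\lambda$. Proposition~\ref{prop:flat} now shows that $K$ is a body. The support function of $[h]$ is at most $h$, so for $f\in C(S)$ and small $|\eps|$, \eqref{eq:minimal} gives
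\[
\int_S(h_K+\eps f)\,d\mu\ \ge\ \lambda\,\rho\bigl([h_K+\eps f]\bigr),
\]
with equality at $\eps=0$. Differentiating by means of Theorem~\ref{thm:variation}, we find that $\mu=\lambda\mu_K$.

\emph{Uniqueness.} Suppose that $\lambda\mu_K=\lambda'\mu_L$ for convex bodies $K$ and $L$. By \eqref{eq:moments} and Proposition~\ref{prop:first},
\[
\lambda'\rho(L)=\lambda\int_Sh_L\,d\mu_K\ge\lambda\rho(L).
\]
Thus $\lambda'\ge\lambda$, and by symmetry $\lambda'=\lambda$. So equality holds in Proposition~\ref{prop:first}, and $K$ and $L$ are homothetic.
\end{proof}

\begin{remark}
By rotational invariance and \eqref{eq:moments}, $\mu_B$ is the uniform probability measure on $S$. Proposition~\ref{prop:first} with $K=B$ therefore says that the hitting radius of a convex set is at most half its mean width. In particular, for $d\ge5$, balls are the only maximizers of the Brownian snake capacity among convex bodies of given mean width.
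\end{remark}

\subsection{Proof of Lemma \ref{lem:boundary}}\label{ssec:boundary}

Write $\varphi=z/z_0$. Suppose that for some $c>\iota$ we had $\varphi\ge c$ at all points of $\Omega$ sufficiently close to $K$. The function $z-cz_0$ would then be nonnegative near $K$ and would tend to $0$ at infinity. Because $V>0$, it cannot have a negative interior minimum. So it would be nonnegative throughout $\Omega$, contrary to the definition of $\iota$. Hence there are points $x_n\in\Omega$ with
\[
\delta_n:=\dist(x_n,K)\to0\qquad\text{and}\qquad\varphi(x_n)\to\iota .
\]

Let $\xi_n$ be the point of $K$ nearest to $x_n$, and put $e_n=(x_n-\xi_n)/\delta_n\in S$. Each of the convex sets $K_n=(K-\xi_n)/\delta_n$ contains the origin. Passing to a subsequence, and applying the Arzel\`a--Ascoli theorem to the distance functions, we may assume that $\xi_n\to\xi$, that $e_n\to e$, and that (i) holds. Then $\dist(e,K_\infty)=1$. Let $G$ be the component of $\R^d\setminus K_\infty$ that contains $e$.

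Given $y\in G$, choose a connected open set $G'$ that contains $e$ and $y$ and has compact closure in $G$. For large $n$, the functions
\[
(z-\iota z_0)(\xi_n+\delta_n\,\cdot\,)\qquad\text{and}\qquad z_0(\xi_n+\delta_n\,\cdot\,)
\]
are nonnegative solutions in $G'$ of an equation $\Delta\tilde z=\tilde V_n\tilde z$. By \eqref{eq:linear}, $0\le\tilde V_n\le C/\dist(\cdot,K_n)^2$, so these potentials are bounded on $G'$ uniformly for large $n$. The Harnack inequality, applied to each of the two functions, yields a constant $C_y$ such that for all large $n$,
\[
0\le\varphi(\xi_n+\delta_ny)-\iota\le C_y\bigl(\varphi(x_n)-\iota\bigr).
\]
The right side tends to $0$, which proves (ii). \qed

\end{document}
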